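\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{mathtools}
\usepackage{array}
\usepackage{framed}
\usepackage[hidelinks]{hyperref}
\newcommand{\shuf}{\mathbin{\sqcup\mkern-3.2mu\sqcup}}

\begin{document}
\title{Short Proofs of XNLP-Completeness for Shuffle Product and Directed Bandwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Short Proofs for Shuffle Product and Directed Bandwidth}
\institute{}
\maketitle

\begin{abstract}
Bodlaender and Mallem recently proved that \textsc{Shuffle Product}, parameterized by the number of source words, is XNLP-complete even over two letters. We give a simpler proof, starting from the same counter machine problem. Their reduction repeats each check of the machine many times, and their analysis locates a copy at which all source words advance in step. In ours, a check changes three blocks, and a single letter certifies that it is passed. We also reprove their two XNLP-completeness theorems for \textsc{Directed Bandwidth}, on directed acyclic graphs of bounded width and on directed trees, with one construction and one correctness proof for both.
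\end{abstract}

\section{Introduction}

This paper is about two problems that underlie several hardness results in scheduling with precedence constraints. \textsc{Shuffle Product} asks whether $k$ given words can be interleaved to form a given target word. \textsc{Directed Bandwidth} asks whether a directed acyclic graph (DAG) has a topological ordering in which all arcs are short. Bodlaender and Mallem~\cite{BM26} showed that both are complete for the class XNLP of Elberfeld et al.~\cite{EST15} and Bodlaender et al.~\cite{BGNS21}. We prove their three completeness theorems, in full, by simpler arguments. The only result we import is their own starting point, the XNLP-hardness of \textsc{NNCCM Acceptance}~\cite{BGNS21}. In that problem, $k$ non-decreasing counters with values up to $n$ must pass a sequence of checks.

Our main subject is \textsc{Shuffle Product} (Section~\ref{sec:shuffle}). As in~\cite{BM26}, and following van Bevern et al.~\cite{vB16}, the value of a counter is the offset between a source word and the target. The difficulty in those proofs is that an offset can change in the middle of a check, which spoils the check. Both deal with it by repetition: they bound the total number of changes, and find a copy of the check that no change disturbs. We show that this whole stage can be dropped. We give each check more letters than fit in its block of the target, and read the counter at a letter that falls outside. The offsets may then change anywhere.

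For \textsc{Directed Bandwidth} (Section~\ref{sec:db}), the proof in~\cite{BM26} first treats DAGs. It then obtains trees by attaching tails of different shapes, whose order in a layout is determined by a counting argument and an induction. We build a tree $T$ and a DAG $G\supseteq T$ of small width on the same vertices. An accepting run gives an ordering of $G$, and an ordering of $T$ gives an accepting run, so both theorems follow at once. Identical stars, whose order does not matter, replace the tails.

Table~\ref{tab:comparison} compares the proofs. Further earlier work is discussed in the section on each problem.

\begin{table}[tbp]
\centering
\setlength\extrarowheight{3pt}
\begin{tabular}{|c|l|c|c|}
\hline
\emph{Problem} & \emph{Ingredient} & \emph{In~\cite{BM26}} & \emph{Here}\\ \hline
\textsc{Shuffle} & copies of each check & $2kn+1$ & one\\
\textsc{Product} & analysis of block skips & needed & none\\ \hline
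\textsc{Directed} & reductions to verify & two & one\\
\textsc{Bandwidth} & analysis of the order of tails & needed & none\\ \hline
\end{tabular}
\medskip
\caption{What the new proofs remove.}
\label{tab:comparison}
\end{table}

\section{Preliminaries}

We write $[p,q]$ for the set of integers from $p$ to $q$.

\paragraph{Graphs.}
The \emph{width} of a DAG is the largest number of vertices no two of which are joined by a directed path. A rooted tree is \emph{downward directed} if all arcs point away from the root, and \emph{upward directed} if all point towards it.

\paragraph{XNLP.}
Let $N$ be the input size and $k$ the parameter. A problem is in XNLP if a non-deterministic algorithm decides it in time $f(k)N^{O(1)}$ and space $f(k)\log N$, for some computable $f$. Hardness refers to many-one reductions that use space $f(k)+O(\log N)$ and bound the new parameter by a computable function of $k$. Our reductions use space $O(\log N)$, and hence polynomial time.

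A \emph{non-deterministic non-decreasing checking counter machine} (NNCCM) has $k$ counters with values in $[0,n]$ and a sequence of $r$ \emph{checks}. A check is a tuple $(c,p,d,q)$ with $c,d\in[1,k]$ and $p,q\in[0,n]$; we allow $c=d$. The counters start at zero and may be raised freely before each check. Thus a \emph{run} is given by the values $x_{i,j}$ of counter $i$ at check $j$, subject to
\[
0\le x_{i,1}\le x_{i,2}\le\dots\le x_{i,r}\le n\qquad\text{for all }i\in[1,k].
\]
The run \emph{passes} the $j$th check $(c,p,d,q)$ if $x_{c,j}\ne p$ or $x_{d,j}\ne q$. It is \emph{accepting} if it passes every check.

\begin{verse}
\textsc{NNCCM Acceptance}\\
\textbf{Given:} an NNCCM, with all integers in unary.\\
\textbf{Parameter:} $k$.\\
\textbf{Question:} does the machine have an accepting run?
\end{verse}

\begin{theorem}[Bodlaender, Groenland, Nederlof, Swennenhuis~\cite{BGNS21}]\label{thm:nnccm}
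The problem \textsc{NNCCM Acceptance} is \textup{XNLP}-complete.
\end{theorem}

We assume $k,n,r\ge1$, as all other instances are trivial.

\section{Shuffle Product}\label{sec:shuffle}

\begin{definition}
The \emph{shuffle product} $s_1\shuf\cdots\shuf s_k$ is the set of words whose positions can be partitioned into $k$ subsequences that spell $s_1,\dots,s_k$.
\end{definition}

\begin{verse}
\textsc{(Binary) Shuffle Product}\\
\textbf{Given:} words $s_1,\dots,s_k$ and $t$ (over two letters).\\
\textbf{Parameter:} $k$.\\
\textbf{Question:} does $t$ belong to $s_1\shuf\cdots\shuf s_k$?
\end{verse}

The problem is in P for each fixed $k$ and NP-complete in general~\cite{Man83,WH84}. Van Bevern et al.~\cite{vB16} proved the binary case W[2]-hard, drawing on a scheduling reduction of Bodlaender and Fellows~\cite{BF95}. Bodlaender and Mallem~\cite{BM26} adapted that proof to counter machines. From these papers we keep the offsets, the shortened blocks of the target and the two padding words. What is new is the choice of block lengths, and the way Lemma~\ref{lem:sp-sound} uses it to read off a run.

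\subsection{XNLP-completeness}

\begin{theorem}[\cite{BM26}]\label{thm:shuffle}
Both \textsc{Shuffle Product} and \textsc{Binary Shuffle Product} are \textup{XNLP}-complete.
\end{theorem}

For membership, scan $t$ while keeping a pointer into each source word. For each letter of $t$, guess a source word whose next letter matches, and advance its pointer. Accept if all words are used up at the end. Only $O(k)$ pointers are stored, whatever the alphabet.

\paragraph{The construction.}
For hardness, take an NNCCM, and put $m=n+1$ and $L=rm$. A \emph{block} of a word over $\{a,b\}$ is a maximal factor of letters $b$; blocks are numbered from $1$. Start from
\[
s_1=\dots=s_k=(ab)^L,\qquad t=\bigl(a^k\,b^{k(2k+3)}\bigr)^{L+n}.
\]
For each $j\in[1,r]$, with $j$th check $(c,p,d,q)$, make three changes:
\begin{itemize}
\item add $k+1$ letters $b$ to block $jm-p$ of $s_c$;
\item add $k+1$ letters $b$ to block $jm-q$ of $s_d$;
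\item shorten block $jm$ of $t$ to $2k+1$ letters.
\end{itemize}
The $2k+2$ added letters are the \emph{marks} of check $j$. The blocks $jm-n,\dots,jm$ of $s_i$ form its $j$th \emph{segment}. The segments partition the blocks, and the marks of check $j$ lie in $j$th segments. In particular, no block of $s_i$ has more than $2k+3$ letters.

Finally, add padding words $s_{k+1}\in a^*$ and $s_{k+2}\in b^*$, so that each letter occurs as often in $s_1,\dots,s_{k+2}$ together as in $t$. This is possible: $s_1,\dots,s_k$ contain $kL$ letters $a$ and $kL+(2k+2)r\le(2k+1)L$ letters $b$, and $t$ has at least that many of each.

\begin{oframed}
\noindent\textbf{Intuition.}
Counter $i$ has value $x$ when $s_i$ is shifted $x$ blocks to the right in~$t$. The two values forbidden by check $j$ would bring all its $2k+2$ marks into a block of length $2k+1$; see Figure~\ref{fig:shuffle}. So some mark lands elsewhere, and the shift of that mark is a value that passes the check.
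\end{oframed}

\begin{figure}[tbp]
\[
\setlength\arraycolsep{6pt}
\setlength\extrarowheight{2pt}
\begin{array}{lcc|c|cc}
t & a^2b^{14} & a^2b^{14} & a^2b^{5} & a^2b^{14} & a^2b^{14}\\ \hline
s_1\text{ shifted by }0 & ab & ab & ab\underline{bbb} & & \\
s_2\text{ shifted by }1 & & ab & ab\underline{bbb} & ab & \\
s_2\text{ shifted by }2 & & & ab & ab\underline{bbb} & ab
\end{array}
\]
\caption{The words for $k=n=2$ and the single check $(1,0,2,1)$, with marks underlined. The shifts $(0,1)$ overfill the third block of $t$, while the shifts $(0,2)$ fit.}
\label{fig:shuffle}
\end{figure}

\begin{lemma}\label{lem:sp-complete}
An accepting run yields $t\in s_1\shuf\cdots\shuf s_{k+2}$.
\end{lemma}

\begin{proof}
Let $(x_{i,j})$ be the run. If block $y$ of $s_i$ is in segment $j$, send it into block $y+x_{i,j}$ of $t$, and send the $a$ before it into the factor $a^k$ before that block. For each $i\in[1,k]$, this is a strictly increasing map from $[1,L]$ to $[1,L+n]$. So the order of $s_i$ is kept, each factor $a^k$ receives at most $k$ letters, and each block of $t$ receives at most $k(2k+3)$ letters.

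It remains to consider the shortened block $jm$, with check $(c,p,d,q)$. Only blocks of $j$th segments can reach it, so from $s_i$ it receives block $jm-x_{i,j}$. This amounts to $k$ unmarked letters, plus $k+1$ marks if $x_{c,j}=p$, plus $k+1$ marks if $x_{d,j}=q$. The check is passed, so the total is at most $2k+1$. The padding words fill the unused positions of $t$. \qed
\end{proof}

\begin{lemma}\label{lem:sp-sound}
If $t\in s_1\shuf\cdots\shuf s_{k+2}$, then some run is accepting.
\end{lemma}

\begin{proof}
Fix an interleaving, and let $i\in[1,k]$. If a letter in block $y$ of $s_i$ lands in block $y'$ of $t$, call $y'-y$ its \emph{offset}. From one $b$ of $s_i$ to the next, the offset cannot decrease: $y'$ never decreases, and when $y$ grows by one, an $a$ separates the two letters, so $y'$ grows too. The first $b$ has offset at least $0$, and the last has offset at most $(L+n)-L=n$. Hence we get a run by taking for $x_{i,j}$ the offset of \emph{any} letter $b$ in segment $j$ of $s_i$.

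We choose these letters so that the run accepts. The $j$th check $(c,p,d,q)$ has $2k+2$ marks, so one of them lands outside block $jm$ of $t$. By symmetry, say it was added to block $jm-p$ of $s_c$. Its offset is then not $p$. Use this mark to define $x_{c,j}$, and use arbitrary letters $b$ in the $j$th segments of the other words. Then check $j$ is passed. \qed
\end{proof}

The new parameter is $k+2$. All block lengths and letter counts are polynomially bounded and can be computed by scanning the checks, so the words can be written in logarithmic space. With Theorem~\ref{thm:nnccm}, this proves Theorem~\ref{thm:shuffle}.

\subsection{Consequences}

Theorem~\ref{thm:shuffle} is the source of the XNLP-hardness results in~\cite[Section~3.2]{BM26} for scheduling on two or three machines, and on one machine with minimum delays, parameterized by width. Dvo\v{r}\'ak et al.~\cite{DNSKH26} apply it to chains of jobs with release times and deadlines. These applications use only the statement of the theorem, so the proof above serves them as well.

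\section{Directed Bandwidth}\label{sec:db}

A \emph{$B$-ordering} of a DAG $(V,A)$ is a bijection $f\colon V\to[0,|V|-1]$ such that $0<f(w)-f(v)\le B$ for every arc $vw$. \textsc{Directed Bandwidth} asks whether a given DAG has a $B$-ordering, for a given \emph{target value} $B$.

Garey et al.~\cite{GGJK78} proved the problem NP-complete on trees, and Bodlaender~\cite{Bod21} proved it hard for every class W[$t$]. The undirected version is XNLP-complete~\cite{BGNS21}. We prove the two theorems of Bodlaender and Mallem together.

\begin{theorem}[\cite{BM26}]\label{thm:db}
\textsc{Directed Bandwidth} is \textup{XNLP}-complete
\begin{enumerate}
\item[(i)] on DAGs, parameterized by the sum of target value and width;
\item[(ii)] on downward directed trees, and on upward directed trees, parameterized by the target value.
\end{enumerate}
\end{theorem}

Reversing all arcs exchanges the two kinds of tree, so we consider only downward ones.

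For membership, guess a sequence of $|V|$ vertices. Remember the last $B$ guesses and all guessed vertices of indegree zero. Reject if a new vertex is among those remembered, or if one of its in-neighbours is not among the last $B$ guesses. Every $B$-ordering survives these tests. Conversely, no vertex $v$ occurs twice in a surviving sequence, by induction along a topological order. This is clear if $v$ has indegree zero. Otherwise all occurrences of $v$ lie within $B$ steps after the unique occurrence of an in-neighbour, and a repetition is detected. So the sequence is a $B$-ordering. The number of vertices of indegree zero is at most the width, and is one in a downward tree, which gives the space bound.

\subsection{One Construction for DAGs and Trees}

From~\cite{BM26}, which builds on~\cite{Bod21,BGNS21}, we take the division into floor, counter and filler paths, the barrier of $B$ leaves, and checks that span two batches. Using a stretched path with leaves to prescribe free space is an older technique in bandwidth reductions; see~\cite{GGJK78,Mon86}.

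\begin{oframed}
\noindent\textbf{Intuition.}
The floor cuts the ordering into batches, and its leaves determine how much room each batch has. The value of a counter is the lead of its path over the floor. A failed check puts too many leaves into two narrow batches. Each counter path ends in a star that fits only at the very end, which keeps the counter below $n+1$. We take $B$ so large that all the stars fit there together.
\end{oframed}

Given an NNCCM, we now put
\[
m=n+2,\quad L=(r+1)m,\quad h=2k+3,\quad D=5kh,\quad B=10kD+k+2 .
\]

\paragraph{Batches.}
For $y\in[1,L+1]$, \emph{batch} $y$ is the interval of positions $[(y-1)B+1,yB]$. It consists, in this order, of a left part of $5kD$ positions, $k+1$ \emph{anchors}, a right part of $5kD$ positions, and the position $yB$. Some positions in the two parts are designated as \emph{holes}. Their numbers on the left and on the right are
\[
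\begin{cases}
(0,h) & \text{if } y=jm \text{ with } j\in[1,r],\\
(0,0) & \text{if } y=jm+1 \text{ with } j\in[1,r],\\
(5kD,0) & \text{if } y=L+1,\\
(D,D) & \text{otherwise; such a batch is \emph{ordinary}.}
\end{cases}
\]
Anchors and holes are called \emph{free}. Let $\varphi(y)$ be the number of free positions in batch $y$.

\paragraph{The tree $T$.}
It consists of $k+2$ \emph{strands}, which share only the root $u_0$.
\begin{itemize}
\item The \emph{floor} is a path $u_0,u_1,\dots,u_{L+1}$. For $y\in[1,L+1]$, attach $B-1-\varphi(y)$ leaves to $u_{y-1}$. Attach $B$ leaves to $u_{L+1}$.
\item \emph{Counter} $i\in[1,k]$ is a path $u_0,v_{i,1},\dots,v_{i,L+n}$, with $5D$ leaves attached to its last vertex. For each $j$, with $j$th check $(c,p,d,q)$, attach $h$ new leaves to $v_{c,jm+p}$ and $h$ new leaves to $v_{d,jm+q}$.
\item The \emph{filler} is a path from $u_0$, of such a length that $T$ has $(L+2)B+1$ vertices. Equivalently, there are as many vertices outside the floor as free positions.
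\end{itemize}
The filler has positive length. Indeed, the counters have $kL+5kD+(kn+2hr)$ vertices besides $u_0$. There are more than $kL$ anchors, batch $L+1$ has $5kD$ holes, and the $L-2r\ge n+r$ ordinary batches have more than $kn+2hr$ holes.

\paragraph{The DAG $G$.}
List each strand along its path, with each path vertex directly followed by its attached leaves. Obtain $G$ from $T$ by adding an arc, where there is none yet, from each vertex of a list to the next. All arcs go forward in a list, so $G$ is acyclic. It is covered by $k+2$ directed paths, so its width is at most $k+2$.

\subsection{Correctness of the Reduction}

\begin{lemma}\label{lem:db-complete}
An accepting run yields a $B$-ordering of $G$.
\end{lemma}

\begin{proof}
Every strand will be placed in the order of its list. The floor takes the positions of $[0,(L+2)B]$ that are not free. Then $u_y$ is at position $yB$, and all arcs of the floor have length at most $B$.

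Let $(x_{i,j})$ be the run. For each counter $i$, choose a sequence $z_i(1),\dots,z_i(L)$ with increments in $\{0,1\}$ such that
\[
z_i(1)=0,\qquad z_i(jm)=z_i(jm+1)=x_{i,j}\ \text{ for } j\in[1,r],\qquad z_i(L)=n .
\]
It exists because $m-1>n$ steps are available for each rise. For $y\in[1,L]$, put $v_{i,y+z_i(y)}$ on the $i$th anchor of batch $y$. The vertices that follow it in the list, before the next anchored vertex if there is one, go into the holes between the anchors of batch $y$ and those of batch $y+1$. These holes suffice for all counters together:
\begin{itemize}
\item If $y=L$, we place $5kD$ leaves, and batch $L+1$ has that many left holes.
\item If $y=jm$ with $j\in[1,r]$, we place only the leaves of the vertices $v_{i,jm+x_{i,j}}$. These come from check $j$, which is passed, so there are at most $h$ of them. There are $h$ holes.
\item Otherwise, batch $y$ or batch $y+1$ is ordinary, since $m\ge3$. So there are at least $D=5kh$ holes. Each counter places at most one path vertex and the leaves of two path vertices, which is at most $1+4h$ vertices.
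\end{itemize}
No arc of counter $i$ passes over the $i$th anchor of a batch, so its length is at most~$B$. The filler takes the remaining free positions. These include the last anchor of every batch, so its arcs have length at most $B$ too. \qed
\end{proof}

\begin{lemma}\label{lem:db-sound}
If $T$ has a $B$-ordering, then some run is accepting.
\end{lemma}

\begin{proof}
Let $f$ be the ordering, so $f(u_0)=0$. The $B$ leaves of $u_{L+1}$ fill the $B$ positions after it. No vertex comes later, since the first such vertex would have no parent within distance $B$. Thus $f(u_{L+1})=(L+1)B$, which forces $f(u_y)=yB$ for all $y$. The leaves of $u_{y-1}$ then lie in batch $y$, so this batch holds exactly $\varphi(y)$ vertices outside the floor.

The children of a vertex in batch $y\le L$ lie in batches $y$ and $y+1$. For $y<L$ we have $\varphi(y)+\varphi(y+1)\le 4D+2k+2<5D$, so $v_{i,L+n}$ does not lie before batch~$L$. No arc can skip a batch, so each batch $y\in[1,L]$ contains a path vertex $v_{i,g_i(y)}$ of counter $i$. The map $g_i\colon[1,L]\to[1,L+n]$ is strictly increasing. Hence $g_i(y)-y$ is non-decreasing with values in $[0,n]$, and $x_{i,j}=g_i(jm)-jm$ defines a run.

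Suppose it fails the $j$th check $(c,p,d,q)$. Then $v_{c,jm+p}$ and $v_{d,jm+q}$ are in batch $jm$, so the $2h$ leaves of this check lie in batches $jm$ and $jm+1$. This is impossible, since $\varphi(jm)+\varphi(jm+1)=h+2k+2<2h$. \qed
\end{proof}

Every $B$-ordering of $G$ is also one of $T$. By the two lemmas, both $(G,B)$ and $(T,B)$ are therefore equivalent to the given instance. We have $B=O(k^3)$, and $G$ has width at most $k+2$. All path lengths and leaf counts are polynomially bounded and can be computed by scanning the checks, so both graphs can be written in logarithmic space. This proves Theorem~\ref{thm:db}.

\section{Discussion}

Repetition entered the hardness proofs for \textsc{Shuffle Product} through \textsc{Dominating Set}~\cite{vB16}, where one choice of $k$ offsets has to pass all tests. A counter machine asks for less. Its values may change between checks, and a single counter is enough to pass a check. Lemma~\ref{lem:sp-sound} uses both freedoms.

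The shorter proofs use some larger gadgets. The blocks of $s_1,\dots,s_k$ have length $O(k)$, against at most two in~\cite{BM26}, although the target word shrinks from $\Theta(k^2n^2r)$ to $O(k^2nr)$ letters. Our target value for \textsc{Directed Bandwidth} is $O(k^3)$, against $k+6$. Neither difference affects the theorems. Our trees rely on many leaves and on large degrees, so they do not answer the questions in~\cite{BM26} about trees parameterized by width and about binary trees.

\begin{thebibliography}{11}

\bibitem{vB16}
van Bevern, R., Bredereck, R., Bulteau, L., Komusiewicz, C., Talmon, N., Woeginger, G.J.: Precedence-constrained scheduling problems parameterized by partial order width. In: DOOR 2016. arXiv:1605.00901

\bibitem{Bod21}
Bodlaender, H.L.: Parameterized complexity of Bandwidth of caterpillars and Weighted Path Emulation. In: WG 2021

\bibitem{BF95}
Bodlaender, H.L., Fellows, M.R.: W[2]-hardness of precedence constrained $K$-processor scheduling. Oper. Res. Lett. \textbf{18}, 93--97 (1995)

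\bibitem{BGNS21}
Bodlaender, H.L., Groenland, C., Nederlof, J., Swennenhuis, C.M.F.: Parameterized problems complete for nondeterministic FPT time and logarithmic space. In: FOCS 2021. arXiv:2105.14882

\bibitem{BM26}
Bodlaender, H.L., Mallem, M.: The parameterized complexity of scheduling with precedence delays: Shuffle Product and Directed Bandwidth. arXiv:2605.03727 (2026). Extended abstract in IWOCA 2026

\bibitem{DNSKH26}
Dvo\v{r}\'ak, M., Nov\'ak, A., \v{S}\r{u}cha, P., Knop, D., Hanen, C.: Parameterized complexity of scheduling problems in robotic process automation. arXiv:2601.11984 (2026)

\bibitem{EST15}
Elberfeld, M., Stockhusen, C., Tantau, T.: On the space and circuit complexity of parameterized problems: classes and completeness. Algorithmica \textbf{71}, 661--701 (2015)

\bibitem{GGJK78}
Garey, M.R., Graham, R.L., Johnson, D.S., Knuth, D.E.: Complexity results for bandwidth minimization. SIAM J. Appl. Math. \textbf{34}, 477--495 (1978)

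\bibitem{Man83}
Mansfield, A.: On the computational complexity of a merge recognition problem. Discrete Appl. Math. \textbf{5}, 119--122 (1983)

\bibitem{Mon86}
Monien, B.: The bandwidth minimization problem for caterpillars with hair length 3 is NP-complete. SIAM J. Algebraic Discrete Methods \textbf{7}, 505--512 (1986)

\bibitem{WH84}
Warmuth, M.K., Haussler, D.: On the complexity of iterated shuffle. J. Comput. Syst. Sci. \textbf{28}, 345--358 (1984)

\end{thebibliography}
\end{document}
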